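\documentclass[aip,reprint,onecolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\finprf}{\unskip\null\hfill$\square$\vskip 0.3cm}

\begin{document}
\title{Aharonov-Bohm fields in the plane: the exact symmetry threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the optimal functions of the Hardy-Sobolev inequality with an Aharonov-Bohm field on $\R^2$ are radial. For every exponent and every flux, this happens if and only if the radial solution is linearly stable. This closes the gap between the known regions of symmetry and of symmetry breaking. As consequences, we find the exact range of validity of a sharp Keller-Lieb-Thirring inequality and the exact symmetry region of the Caffarelli-Kohn-Nirenberg inequality for two-dimensional spinors.
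\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf a(\mathbf x)=a\,(-x_2,x_1)/|\mathbf x|^2$ be the Aharonov-Bohm vector potential of flux $a$ on $\R^2$. Up to a change of gauge and a complex conjugation, one has $a\in[0,1/2]$. For $p>2$ and $\lambda>-a^2$, we denote by $\mu_{a,p}(\lambda)$ the best constant in the \emph{magnetic Hardy-Sobolev inequality}
\begin{equation}\label{HS}
\int_{\R^2}|(i\nabla+\mathbf a)\Psi|^2\,d\mathbf x+\lambda\int_{\R^2}\frac{|\Psi|^2}{|\mathbf x|^2}\,d\mathbf x\ \ge\ \mu_{a,p}(\lambda)\left(\int_{\R^2}\frac{|\Psi|^p}{|\mathbf x|^2}\,d\mathbf x\right)^{2/p}.
\end{equation}
The admissible functions are $\Psi(\mathbf x)=\psi(\log|\mathbf x|,\theta)$, where $\theta$ is the polar angle and $\psi\in\mathrm H^1(\R\times\S^1,\mathbb C)$. This is the nonlinear counterpart of the Hardy inequality of Laptev and Weidl~\cite{LW}. The basic question is whether the optimal functions are radial, in which case the best constant is explicit.

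For $a=0$, Felli and Schneider~\cite{FS} showed that the radial solution is unstable when $\lambda\,(p^2-4)>4$. Dolbeault, Esteban and Loss~\cite{DEL} proved, with a nonlinear flow, that it is optimal in all other cases. For $a\ne0$, the analogous problem on a circle was solved by Dolbeault, Esteban, Laptev and Loss in their paper on \emph{magnetic rings}~\cite{DELL}, which was motivated by Hardy inequalities in the plane. Together with Bonheure~\cite{BDELL}, they combined these two results and obtained symmetry in~\eqref{HS} under the condition
\begin{equation}\label{old}
(\lambda+a^2)\,(p^2-4)\le4\,(1-4a^2)\,,
\end{equation}
as well as symmetry breaking above a second, larger value of $\lambda$. Dolbeault, Frank and Weixler~\cite{DFW} showed that the case $\lambda=0$ is equivalent to an inequality for spinors. They found numerically that the radial solution loses its stability strictly inside the gap between the two regions. Whether it remains a \emph{global} minimizer up to that point was left undecided.

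We prove that it does, for all $a$ and $p$. Two difficulties have to be overcome. Condition~\eqref{old} comes from discarding the radial derivative of the phase of $\Psi$, and this term now has to be used without loss. Moreover, no formula is known for the threshold or for the corresponding zero mode. Our proof completes a square on the cylinder, with coefficients built from this zero mode, and reduces~\eqref{HS} to sharp inequalities on each circle $|\mathbf x|=\mathrm{const}$. It uses neither a flow on the cylinder nor the symmetry theorem for $a=0$.

\section{Main results}

Throughout the paper,
\[
n=\frac{p-2}2\,,\qquad m=\frac p2=n+1\,,\qquad q=\frac p{p-2}=\frac mn\,,\qquad\kappa=\sqrt{\lambda+a^2}\,.
\]
The function
\[
w(s)=\left(\frac{m\,\kappa^2}{\cosh^2(n\kappa s)}\right)^{\frac1{2n}}
\]
solves $-w''+\kappa^2w=w^{p-1}$ on $\R$. By the one-dimensional inequality of Sz.-Nagy~\cite{Nagy}, the best constant in~\eqref{HS} among radial functions is
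\[
\mu^*_p(\kappa)=\left(2\pi\int_\R w^p\,ds\right)^{1/q}=\frac p2\,\kappa^{1+\frac2p}\left(\frac{4\,\pi^{3/2}\,\Gamma(q)}{(p-2)\,\Gamma(q+\frac12)}\right)^{1/q},
\]
and the optimal radial functions are
\begin{equation}\label{opt}
\Psi(\mathbf x)=C\,w(\log|\mathbf x|-s_0)\,,\qquad C\in\mathbb C\,,\quad s_0\in\R\,.
\end{equation}
The second variation at $w$ in the direction $f(s)\cos\theta+i\,g(s)\sin\theta$ is governed by the operator
\[
\mathcal L_\kappa=\begin{pmatrix}L_++1&-2a\\-2a&L_-+1\end{pmatrix},\qquad L_+=-\frac{d^2}{ds^2}+\kappa^2-(p-1)\,w^{p-2}\,,\quad L_-=-\frac{d^2}{ds^2}+\kappa^2-w^{p-2}\,,
\]
acting on pairs $(f,g)\in\mathrm L^2(\R)^2$. For $a\in(0,1/2)$ there is a number $\kappa_c=\kappa_c(a,p)>0$ such that $\mathcal L_\kappa\ge0$ if and only if $\kappa\le\kappa_c$: see Lemma~\ref{lem:threshold}.

\begin{thm}\label{main}
Let $p>2$, $a\in(0,1/2)$, $\lambda>-a^2$ and $\kappa=\sqrt{\lambda+a^2}$.
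\begin{enumerate}
\item[(i)] If $\kappa\le\kappa_c(a,p)$, then $\mu_{a,p}(\lambda)=\mu_p^*(\kappa)$, and the functions~\eqref{opt} are the only cases of equality in~\eqref{HS}.
\item[(ii)] If $\kappa>\kappa_c(a,p)$, then $\mu_{a,p}(\lambda)<\mu_p^*(\kappa)$, and no radial function is optimal.
\end{enumerate}
\end{thm}
The new statement is (i), while (ii) is the usual instability argument. The two remaining values of the flux were already understood: $a=0$ was discussed above, and for $a=1/2$ the radial solution is always unstable~\cite{BDELL}. For every $a\in(0,1/2)$ and $p>2$, the range in (i) is strictly larger than~\eqref{old}. This fact and explicit estimates of $\kappa_c$ are collected in Proposition~\ref{prop:explicit}.

\medskip
The first consequence is a \emph{Keller-Lieb-Thirring inequality}. It can be read as a Hardy inequality in which the weight depends on both polar coordinates.
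\begin{cor}\label{cor:Keller}
Let $p>2$, $a\in(0,1/2)$ and $\kappa>0$. The inequality
\begin{equation}\label{Keller}
\int_{\R^2}|(i\nabla+\mathbf a)\Psi|^2\,d\mathbf x\ge\int_{\R^2}\big(\varphi+a^2-\kappa^2\big)\,\frac{|\Psi|^2}{|\mathbf x|^2}\,d\mathbf x
\end{equation}
holds for all admissible $\Psi$ and all $\varphi\ge0$ with $\big(\int_{\R^2}\varphi^q\,|\mathbf x|^{-2}\,d\mathbf x\big)^{1/q}=\mu_p^*(\kappa)$ if and only if $\kappa\le\kappa_c(a,p)$. In that range, equality with $\Psi\ne0$ occurs exactly when $\Psi$ is given by~\eqref{opt} and $\varphi(\mathbf x)=w(\log|\mathbf x|-s_0)^{p-2}$.
\end{cor}

The second consequence concerns the \emph{Caffarelli-Kohn-Nirenberg inequality for spinors} $\Phi:\R^2\to\mathbb C^2$,
\begin{equation}\label{spinor}
\int_{\R^2}\frac{|(\sigma_1\partial_1+\sigma_2\partial_2)\,\Phi|^2}{|\mathbf x|^{2a}}\,d\mathbf x\ge C_{a,p}\left(\int_{\R^2}\frac{|\Phi|^p}{|\mathbf x|^{ap+2}}\,d\mathbf x\right)^{2/p}.
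\end{equation}
Here $\sigma_1$, $\sigma_2$ are Pauli matrices, $C_{a,p}$ is the best constant, and both components of $|\mathbf x|^{-a}\,\Phi$ are admissible in~\eqref{HS}.
\begin{cor}\label{cor:spinor}
Let $p>2$ and $a\in(0,1/2)$. The best constant in~\eqref{spinor} is attained by a radial spinor if and only if $a\le\kappa_c(a,p)$, and then $C_{a,p}=\mu_p^*(a)$.
\end{cor}
The stability curve that was computed numerically~\cite{DFW} is therefore the boundary of the symmetry region.

\section{Proof of Theorem~\ref{main} and further results}

We write $\av\cdot$ for the average over $\S^1$, $\|\cdot\|_r$ for the associated $\mathrm L^r$ norm, and $D=-i\,\partial_\theta$. To a function $\psi\in\mathrm H^1(\S^1,\mathbb C)$ of modulus $u=|\psi|$ we attach the numbers
\[
N=\av{u^2}\,,\quad H=\av{u\,|D|u}\,,\quad T=\av{u_\theta^2}\,,\quad V=\av{|\psi_\theta|^2}-T\,,\quad J=\av{\overline\psi\,D\psi}\,.
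\]
They satisfy $0\le H\le T$ and $V\ge0$. For $\psi\in\mathrm H^1(\R\times\S^1,\mathbb C)$ they are functions of $s$, and~\eqref{HS} with the constant $\mu_p^*(\kappa)$ reads
\begin{equation}\label{cyl}
\mathcal E[\psi]:=\int_\R\Big(\|\psi_s\|_2^2+T+V-2aJ+\kappa^2N\Big)ds\ \ge\ \left(\int_\R w^p\,ds\right)^{n/m}\left(\int_\R\av{u^p}\,ds\right)^{1/m}.
\end{equation}

\begin{lem}\label{lem:threshold}
Let $p>2$ and $a\in(0,1/2)$. There is a $\kappa_c>0$ such that $\mathcal L_\kappa\ge0$ if and only if $\kappa\le\kappa_c$. One has $n(n+2)\,\kappa_c^2\le1$, and the kernel of $\mathcal L_{\kappa_c}$ contains a pair $(f,g)$ of smooth, positive, even functions in $\mathrm H^2(\R)$.
\end{lem}
The ground states of $L_\pm$ are given by $L_+w^m=-n(n+2)\,\kappa^2\,w^m$ and $L_-w=0$. After a dilation, $\kappa^{-2}\mathcal L_\kappa$ becomes the sum of an operator independent of $\kappa$, with lowest eigenvalue $-n(n+2)$, and of $\kappa^{-2}$ times a constant positive definite matrix. The bottom of its spectrum is thus continuous and strictly decreasing in $\kappa$, and it changes sign at some $\kappa_c$. The test function $(w^m,0)$ gives the bound on $\kappa_c$.

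The essential spectrum of $\mathcal L_{\kappa_c}$ starts at $\kappa_c^2+1-2a>0$, so $0$ is an eigenvalue. Replacing $(f,g)$ by $(|f|,|g|)$ does not increase the quadratic form, so there is a non-negative eigenfunction. Since $a>0$, both components are positive by the strong maximum principle. Adding the reflected pair makes them even.\finprf

For real $f,g\in C_c^\infty(\R)$ and $\psi=w+\varepsilon\,(f\cos\theta+i\,g\sin\theta)$, the left side of~\eqref{cyl} minus the right side equals
\[
\frac{\varepsilon^2}2\,\big((f,g),\mathcal L_\kappa(f,g)\big)_{\mathrm L^2}+o(\varepsilon^2)\,.
\]
This proves Theorem~\ref{main}\,(ii).

If $\kappa<\kappa_c$, set $\psi(s,\theta)=\tilde\psi(\kappa s/\kappa_c,\theta)$. Then~\eqref{cyl} turns into the same inequality for $\tilde\psi$ and $\kappa_c$, except that the term $T+V-2aJ=\av{\overline\psi\,(D^2-2aD)\psi}\ge0$ is multiplied by $\kappa_c^2/\kappa^2>1$. It is therefore enough to prove (i), with its equality cases, at the threshold. \emph{From now until the end of the proof, $\kappa=\kappa_c$.}

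\medskip
Two inequalities on the circle are needed. The first one is known. It is the estimate behind the theory of magnetic rings~\cite{DELL}, it rests on an inequality of Exner, Harrell and Loss~\cite{EHL}, and it is Lemma~2 of Ref.~\onlinecite{BDELL}: for $b\in[0,1/2]$ and $\psi\in\mathrm H^1(\S^1,\mathbb C)$, one has $\|(D-b)\psi\|_2^2\ge(1-4b^2)\,T+b^2N$. With $\zeta=2b$, this means that
\begin{equation}\label{ring}
V\ge\zeta J-\zeta^2\,T\qquad\forall\,\zeta\in[0,1]\,.
\end{equation}
The second one is proved in Appendix~\ref{app:circle}.

\begin{lem}\label{lem:circle}
Let $(\ell,c)=\big(n^2/m,\,n(n+2)\big)$ or $(\ell,c)=(2n,0)$. Every non-negative $u\in\mathrm H^1(\S^1)$ satisfies
\[
\av{u^p}\le(N+\ell H+c\,T)\,(N+\ell H)^n\,,
\]
and the inequality is strict unless $u$ is constant.
\end{lem}
Notice that $c+\ell=n\,(2m-\ell)$ for both pairs.

\medskip
Next we describe the zero mode $(f,g)$ of Lemma~\ref{lem:threshold}. On $[0,\infty)$, let
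\[
z=-\frac{w'}w=\kappa\tanh(n\kappa s)\,,\qquad h=\frac gf\,,\qquad\alpha=-\frac{f'}f-z\,,\qquad\beta=-\frac{g'}g-z\,,
\]
\[
\delta=\alpha-\beta=\frac{h'}h\,,\qquad\xi=n\,z-\alpha\,.
\]
Apart from $h$, all these functions vanish at $0$. We have $z'=n\,(\kappa^2-z^2)$ and $w^{p-2}=m\,(\kappa^2-z^2)$. The equation $\mathcal L_\kappa(f,g)=0$ becomes the Riccati system
\begin{equation}\label{Ric}
\alpha'=\alpha^2+2z\alpha-1+2ah+2m\,z'\,,\qquad\beta'=\beta^2+2z\beta-1+\frac{2a}h\,.
\end{equation}
The following properties, proved in Appendix~\ref{app:mode}, take the place of an explicit solution.

\begin{lem}\label{lem:mode}
On $[0,\infty)$ one has $0<h<1$, $0\le\beta\le\alpha\le nz$, $\xi'\ge0$ and $\beta'\ge0$. Moreover $\delta\to0$ at infinity, and
\begin{gather}
\beta'\le\xi'+n\,z'+\delta^2\,,\label{m1}\\
\beta^2+2\kappa\beta\le1-2a\,,\label{m2}\\
\frac{2a}h-2a\ge\beta\,\delta+\frac{n(n+2)}2\,(\kappa^2-z^2)\,.\label{m3}
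\end{gather}
\end{lem}

\medskip
We now complete a square on the half-cylinder $s>0$. Fix $\psi\in\mathrm H^1(\R\times\S^1,\mathbb C)$. Its phase enters through
\[
K=\max_{0\le\eta\le1}\big(\eta J-\eta^2H\big)\,.
\]
From now on $\eta$ denotes the maximizer $\min\{1,J_+/(2H)\}$, with the conventions $\eta=0$ if $J\le0$ and $\eta=1$ if $H=0<J$. A dot stands for a derivative in $s$.

\begin{lem}\label{lem:square}
Let $y$, $\hat\alpha$, $\hat\beta$ be bounded, locally absolutely continuous functions on $[0,\infty)$ which vanish at $0$ and have derivatives in $\mathrm L^1+\mathrm L^\infty$. Assume that $\hat\alpha\ge\hat\beta\ge0$ and set $\varrho=\hat\beta\,(\hat\alpha-\hat\beta)$. Then
\[
\int_0^\infty\|\psi_s\|_2^2\,ds\ge\int_0^\infty\Big[(\dot y-y^2)N+(\dot{\hat\alpha}-2y\hat\alpha)H+(\dot{\hat\beta}-2y\hat\beta)K-\hat\alpha\hat\beta\,V-(\hat\alpha^2-\varrho\,\eta^2)\,T\Big]ds\,.
\]
\end{lem}
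Both $\psi$ and $u$ lie in $\mathrm H^1(\R\times\S^1)$. An expansion in Fourier series shows that $N$, $H$, $J$ belong to $\mathrm W^{1,1}(\R)$, with
\[
\dot N=2\av{u_s\,u}\,,\qquad\dot H=2\av{u_s\,|D|u}\,,\qquad\dot J=2\,\mathrm{Re}\av{\overline{\psi_s}\,D\psi}\,.
\]
As a Lipschitz function of $(J,H)$, $K$ is also in $\mathrm W^{1,1}(\R)$. For fixed $s$, the function $K-\eta(s)J+\eta(s)^2H$ has a minimum at $s$. Hence $\dot K=\eta\dot J-\eta^2\dot H$ a.e.

Let $\chi=\psi/u$ where $u>0$, and $\chi=1$ elsewhere. Since $\nabla\psi=0$ a.e.\ on $\{u=0\}$, we have a.e.\ $\mathrm{Re}(\overline\chi\,\psi_s)=u_s$ and $\overline\chi\,D\psi=v-i\,u_\theta$, where $v$ is real, $\av{v^2}=V$ and $\av{uv}=J$. Define
\[
X=y\,\psi+b\,D\psi+\gamma\,\chi\,|D|u\,,\qquad b=\hat\beta\,\eta\ge0\,,\qquad\gamma=\hat\alpha-\hat\beta\,\eta^2\ge0\,.
\]
Then $2\,\mathrm{Re}\av{\overline{\psi_s}\,X}=y\dot N+\hat\alpha\dot H+\hat\beta\dot K$ and
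\[
\|X\|_2^2=y^2N+2y\,(\hat\alpha H+\hat\beta K)+\big\|b\,v+\gamma\,|D|u\big\|_2^2+b^2\,T\,.
\]
Because $2\eta\av{v\,|D|u}\le V+\eta^2T$, the sum of the last two terms is at most
\[
(b^2+\hat\beta\gamma)\,V+(\gamma^2+\hat\beta\gamma\,\eta^2+b^2)\,T=\hat\alpha\hat\beta\,V+(\hat\alpha^2-\varrho\,\eta^2)\,T\,.
\]
We conclude by expanding $\int_0^\infty\|\psi_s+X\|_2^2\,ds\ge0$ and integrating by parts.\finprf

The coefficients are chosen in terms of $\psi$, in three steps. Assume that $M:=\int_0^\infty\av{u^p}\,ds>0$.
\\[4pt]
1) \emph{The function $y$.} Let $I=\int_0^\kappa(\kappa^2-x^2)^{1/n}\,dx$ and define $y(s)\in[0,\kappa]$ by
\begin{equation}\label{mass}
\int_0^{y(s)}(\kappa^2-x^2)^{1/n}\,dx=\frac IM\int_0^s\av{u^p}\,ds'\,.
\end{equation}
This function is non-decreasing and absolutely continuous, and $y=z$ if $\psi=w$. Cumulative mass is a classical variable for sharp one-dimensional inequalities; see for instance Benguria and Loss~\cite{BL}.
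\\[4pt]
2) \emph{The point $\tau$ at which the zero mode is evaluated.} Let
\[
Z=z-\frac\delta{2n}=\frac{n\,z+\xi+\beta}{2n}\,.
\]
By Lemma~\ref{lem:mode}, $Z$ is an increasing homeomorphism from $[0,\infty]$ onto $[0,\kappa]$. Set
\[
t(s)=Z^{-1}\big(y(s)\big)\,,\qquad\tau(s)=s+\min_{0\le r\le s}\big(t(r)-r\big)\,.
\]
Since $t$ is continuous and non-decreasing with $t(0)=0$, the function $\tau$ is non-decreasing and $1$-Lipschitz. Moreover $\tau(0)=0$, $\tau\le t$, and $\dot\tau=1$ on the open set $\{\tau<t\}$. In words, $\tau$ runs at unit speed and slows down only in order to keep $Z(\tau)\le y$.

Until the end of the proof of Lemma~\ref{lem:pointwise}, \emph{the symbols $z,h,\alpha,\beta,\delta,z',\xi',\beta'$ denote the values of these functions at $\tau(s)$.}
\\[4pt]
3) \emph{The functions $\hat\alpha$ and $\hat\beta$.} Let $\Delta=y-z$, so that $\Delta\ge-\delta/(2n)$. Put
\[
(\ell,c)=\begin{cases}\big(n^2/m,\,n(n+2)\big)&\text{if }\Delta>0\,,\\(2n,\,0)&\text{if }\Delta\le0\,,\end{cases}\qquad\qquad\hat\alpha=\alpha+\ell\,\Delta\,,\qquad\hat\beta=\beta\,.
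\]
Then $0\le\hat\beta\le\hat\alpha\le n\kappa\le1$. The product $\ell\,\Delta$ is a Lipschitz function of $\Delta$, and almost everywhere
\begin{equation}\label{dots}
\dot{\hat\alpha}=\ell\,\dot y-\dot\tau\,\big(\xi'+(\ell-n)\,z'\big)\,,\qquad\dot{\hat\beta}=\dot\tau\,\beta'\ge0\,.
\end{equation}

Let $\mathcal E_+$ be the part of $\mathcal E[\psi]$ which comes from $s>0$. Lemma~\ref{lem:square} gives
\begin{equation}\label{split}
\mathcal E_+\ge\int_0^\infty\Big[(\kappa^2-y^2)\,(N+\ell H+c\,T)+\dot y\,(N+\ell H)+\mathcal R\Big]ds\,,
\end{equation}
where
\[
\mathcal R=(c_T+\varrho\,\eta^2)\,T+(1-\hat\alpha\beta)\,V-2aJ+c_HH+c_KK\,,
\]
\[
c_T=1-\hat\alpha^2-c\,(\kappa^2-y^2)\,,\qquad c_H=\dot{\hat\alpha}-\ell\,\dot y-2y\hat\alpha-\ell\,(\kappa^2-y^2)\,,\qquad c_K=\dot{\hat\beta}-2y\beta\,.
\]

\begin{lem}\label{lem:pointwise}
For almost every $s>0$, one has $\mathcal R\ge0$.
\end{lem}
We first check that $c_H\le-2y\beta$. If $\Delta\le0$, then $\ell>n$ and~\eqref{dots} gives $c_H\le-2y\hat\alpha$. If $\Delta>0$, then $\dot\tau=1$ and $(n-\ell)\,z'=\ell\,(\kappa^2-z^2)$, so that $c_H=-\xi'-2y\alpha-\ell\Delta^2$. The claim follows in both cases.

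Next we eliminate $H$, $K$ and $V$. Let $Y$ and $\zeta$ be defined like $K$ and $\eta$, with $T$ in place of $H$. With $E=(J-2T)_+$, we have
\[
Y=\zeta^2\,T+E\,,\qquad J\le2\zeta\,T+E\,.
\]
From~\eqref{ring} we get $V\ge Y$. From $H\le T$ we get $\eta\ge\zeta$, $K\ge Y$ and $H+K\le T+Y$. Consequently
\[
c_HH+c_KK=(c_H+2y\beta)\,H+\dot{\hat\beta}\,K-2y\beta\,(H+K)\ge c_H\,T+c_KY\,.
\]
Since $1-\hat\alpha\beta=1-\beta^2-\varrho$ is non-negative, we arrive at
\[
\mathcal R\ge\big(A-4a\zeta+B\zeta^2\big)\,T+\big(B-2a-\varrho\big)\,E\,,\qquad A:=c_T+c_H\,,\quad B:=1-\beta^2+c_K\,.
\]
Using~\eqref{Ric},~\eqref{dots} and $(c+\ell)(\kappa^2-z^2)=(2m-\ell)\,z'$, one finds
\[
A=2ah+\Lambda+(1-\dot\tau)\big(\xi'+(\ell-n)\,z'\big)\,,\qquad B=\frac{2a}h-2\beta\Delta-(1-\dot\tau)\,\beta'\,,
\]
where
\[
\Lambda=2\Delta\,\big(c\,z-(1+\ell)\,\alpha\big)+\Delta^2\,(c-\ell-\ell^2)\,.
\]
As $2ah-4a\zeta+2a\zeta^2/h=2a\,(\zeta-h)^2/h\ge0$, it remains to prove the two inequalities
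\begin{gather}
\Lambda-2\beta\Delta\,\zeta^2+(1-\dot\tau)\big(\xi'+(\ell-n)\,z'-\beta'\zeta^2\big)\ge0\,,\label{C1}\\
B\ge2a+\varrho\,,\qquad\text{where }\varrho=\beta\,(\delta+\ell\Delta)\,.\label{C2}
\end{gather}
There are three cases.

\smallskip\noindent\emph{Case 1: $\Delta>0$.} Here $\dot\tau=1$, $\ell\le n$ and $c=n(n+2)$. From $\beta\le\alpha\le nz$ we get $(1+\ell)\,\alpha+\beta\le c\,z$. Together with $\ell+\ell^2\le c$, this proves~\eqref{C1}. Since $\kappa^2-z^2\ge y^2-z^2\ge2z\Delta$, Inequality~\eqref{m3} gives
\[
\frac{2a}h-2a\ge\beta\delta+c\,z\,\Delta\ge\beta\delta+(2+\ell)\,\beta\Delta\,,
\]
which is~\eqref{C2}.

\smallskip\noindent\emph{Case 2: $\Delta\le0$ and $\tau<t$.} Here $\dot\tau=1$ and $\Lambda=(1+2n)\,|\Delta|\,(\alpha+\hat\alpha)\ge0$, so that~\eqref{C1} holds. By~\eqref{m3}, $B\ge2a/h\ge2a+\beta\delta\ge2a+\varrho$.

\smallskip\noindent\emph{Case 3: $\tau=t$.} Here $\Delta=-\delta/(2n)$, $\ell=2n$, $\hat\alpha=\beta$, $\varrho=0$ and $0\le\dot\tau\le1$. We have $\Lambda=(1+2n)\,|\Delta|\,(\alpha+\beta)\ge\delta^2$, while $\xi'+nz'-\beta'\zeta^2\ge-\delta^2$ by~\eqref{m1}. This proves~\eqref{C1}. Finally $B=1-\beta^2-2y\beta+\dot\tau\beta'\ge2a$ by~\eqref{m2}.\finprf

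We can now finish the proof of Theorem~\ref{main}\,(i). The arithmetic-geometric mean inequality with weights $1/m$ and $n/m$, followed by Lemma~\ref{lem:circle} and~\eqref{mass}, gives
\begin{equation}\label{AMGM}
(\kappa^2-y^2)(N+\ell H+c\,T)+\dot y\,(N+\ell H)\ge m\left(\frac{(\kappa^2-y^2)^{1/n}\,\dot y}n\right)^{n/m}\av{u^p}^{1/m}=m\left(\frac I{nM}\right)^{n/m}\av{u^p}\,.
\end{equation}
The substitution $x=z(s)$ shows that $\int_0^\infty w^p\,ds=m^{m/n}\,I/n$. Hence~\eqref{split} and Lemma~\ref{lem:pointwise} yield
\[
\mathcal E_+\ge\left(\int_0^\infty w^p\,ds\right)^{n/m}M^{1/m}\,.
\]
Given $\psi\ne0$, translate it so that the two half-cylinders carry the same mass $M$. Apply this bound to $\psi(s,\theta)$ and to $\psi(-s,\theta)$. The sum of the two inequalities is~\eqref{cyl}.

If equality holds in~\eqref{cyl}, then it holds a.e.\ in~\eqref{AMGM}, on both half-cylinders. By~\eqref{mass}, $(\kappa^2-y^2)^{1/n}\,\dot y>0$ for a.e.\ $s$ with $u(s,\cdot)\not\equiv0$. Lemma~\ref{lem:circle} then shows that $u$ does not depend on $\theta$. Thus $T=0$, and $J\le V$ by~\eqref{ring}, so that
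\[
\mathcal E[\psi]\ge\int_\R\big(u_s^2+\kappa^2u^2\big)\,ds+(1-2a)\int_\R V\,ds\,.
\]
The first integral is already bounded from below by the right side of~\eqref{cyl}. Hence $V=0$, so $\psi$ is independent of $\theta$ and is given by~\eqref{opt}. The proof of Theorem~\ref{main} is complete.\finprf

We close this section with estimates of the threshold. Let
\[
\nu_\pm=\sqrt{1+\frac{1\mp2a}{\kappa^2}}\,,\qquad d_\pm=\nu_\pm\,(\nu_\pm+n)-m^2\,.
\]
\begin{prop}\label{prop:explicit}
Let $p>2$ and $a\in(0,1/2)$. Then $4\,(1-4a^2)<(p^2-4)\,\kappa_c^2\le4$. One has $\kappa\le\kappa_c$ if $d_+>0$ and $d_+d_-\ge n^2m^2$, and $\kappa>\kappa_c$ if $d_+<0$. If $\nu$ is the positive root of $\nu\,(\nu+n)=m^2$, then
\[
\lim_{a\to0}\kappa_c^2=\frac4{p^2-4}\,,\qquad\lim_{a\to1/2}\frac{\kappa_c^2}{1-2a}=\frac1{\nu^2-1}\,.
\]
\end{prop}
Since $p^2-4=4n(n+2)$, the upper bound is contained in Lemma~\ref{lem:threshold}. If $n(n+2)\,\kappa^2\le1-4a^2$, the quadratic form of $\mathcal L_\kappa$ is at least
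\[
\big(f,(L_++n(n+2)\,\kappa^2)f\big)+(g,L_-g)+\int_\R(g-2af)^2\,ds\,.
\]
A positive zero mode would then satisfy $f\in\R\,w^m$, $g\in\R\,w$ and $g=2af$, which is impossible. This proves the strict lower bound.

In the variables $g_\pm=(f\pm g)/\sqrt2$, the quadratic form is
\[
\sum_\pm\int_\R\big(g_\pm'^2+\kappa^2\nu_\pm^2\,g_\pm^2\big)\,ds-\int_\R(\kappa^2-z^2)\,\big(m^2g_+^2+m^2g_-^2+2nm\,g_+g_-\big)\,ds\,.
\]
For $r>0$, the positive function $w^r$ is a zero mode of $-d^2/ds^2+\kappa^2r^2-r\,(r+n)\,(\kappa^2-z^2)$, so this operator is non-negative. The form is therefore at least
\[
\int_\R(\kappa^2-z^2)\,\big(d_+g_+^2+d_-g_-^2-2nm\,g_+g_-\big)\,ds\,,
\]
with equality for $(g_+,g_-)=(w^{\nu_+},0)$. This proves both criteria.

If $n(n+2)\,\kappa^2<1$, then $d_\pm>nm$ for small $a$, which gives the first limit. If $a\to1/2$ with $\nu_+>1$ fixed, then $d_-\to\infty$, while $d_+$ is fixed and has the sign of $\nu_+-\nu$. This gives the second limit.\finprf

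Letting $a\to0$ in Theorem~\ref{main} thus provides a new proof, in dimension two, of the sharp non-magnetic inequality~\cite{DEL} in its whole range. At the other end, as $a\to1/2$, the ratio of $\kappa_c^2$ to the largest value of $\kappa^2$ allowed by~\eqref{old} tends to $n(n+2)/(2\nu^2-2)$. This number converges to $(3+\sqrt5)/4$ as $p\to\infty$.

\section{Proof of Corollaries~\ref{cor:Keller} and~\ref{cor:spinor}}

For Corollary~\ref{cor:Keller}, take $\lambda=\kappa^2-a^2$. Since $1/q+2/p=1$, H\"older's inequality for the measure $|\mathbf x|^{-2}\,d\mathbf x$ gives
\[
\int_{\R^2}\varphi\,\frac{|\Psi|^2}{|\mathbf x|^2}\,d\mathbf x\le\mu_p^*(\kappa)\left(\int_{\R^2}\frac{|\Psi|^p}{|\mathbf x|^2}\,d\mathbf x\right)^{2/p}.
\]
For $\Psi\ne0$, equality holds exactly when $\varphi$ is proportional to $|\Psi|^{p-2}$. So~\eqref{Keller} holds for all $\varphi$ and $\Psi$ if and only if $\mu_{a,p}(\lambda)\ge\mu_p^*(\kappa)$. By Theorem~\ref{main}, this means $\kappa\le\kappa_c$. The equality cases follow from Theorem~\ref{main}\,(i) and from the definition of $\mu_p^*(\kappa)$.\finprf

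For Corollary~\ref{cor:spinor}, we use Theorem~1 of Ref.~\onlinecite{DFW}. It states that $C_{a,p}=\mu_{a,p}(0)$, and that~\eqref{spinor} has a radial optimizer if and only if~\eqref{HS} has one for $\lambda=0$. It remains to apply Theorem~\ref{main} with $\kappa=a$.\finprf

\appendix
\section{An interpolation inequality on the circle}\label{app:circle}

Here we prove Lemma~\ref{lem:circle}. Three known inequalities are used.

The first is $\|u\|_r^2\le N+(r-2)\,T$ for $r>2$, with equality only for constants (Ref.~\onlinecite{DELL}, Theorem~II.1 with $a=0$). The second is its limit as $r\to2$, the logarithmic Sobolev inequality $\av{u^2\log u^2}\le2\,T$ for $N=1$. The third is the sharp fractional Sobolev inequality on $\S^1$, which is dual to Lieb's inequality~\cite{Lieb,Beckner}: if $r\ge2$ and $u=\sum_ku_k\,e^{ik\theta}$, then
\[
\|u\|_r^2\le\sum_{k\in\mathbb Z}|u_k|^2\prod_{j=0}^{|k|-1}\Big(1+\frac{r-2}{1+rj}\Big)\,.
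\]
Replacing $rj$ by $(r-2)j$ increases the product and makes it telescope. This gives Beckner's inequality~\cite{Beckner}
\begin{equation}\label{Beckner}
\|u\|_r^2\le N+(r-2)\,H\,.
\end{equation}
If $r>2$, equality forces $u_k=0$ for $|k|\ge2$. Then $H=T$, and $u$ is constant by the first inequality. With $r=p$, this settles the case $(\ell,c)=(2n,0)$.

\begin{lem}\label{lem:GN}
For $r\ge2$ and non-negative $u\in\mathrm H^1(\S^1)$, one has $\av{u^{2r}}\le\|u\|_r^{2r-2}\,\big(\|u\|_r^2+r^2\,T\big)$.
\end{lem}
The case $r=2$ appears in Appendix~B of Ref.~\onlinecite{CGL}. We may assume that $u>0$ and that $\rho=u^r$ has average $1$. Let $\epsilon=2/r\in(0,1]$ and
\[
\Theta(\theta)=\int_0^\theta\rho\,d\theta'\,,\qquad\phi=(1+\epsilon)\,\theta-\epsilon\,\Theta\,,\qquad F=u^{1+r/2}\,e^{i\phi/2}\,.
\]
As a function of $\Theta$, $F$ is $2\pi$-antiperiodic. Hence $4\int|F_\Theta|^2\,d\Theta\ge\int|F|^2\,d\Theta$ over a period. In the variable $\theta$, this reads
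\[
(r+2)^2\,T\ge\av{u^2\,(\rho^2-\phi_\theta^2)}=(1+\epsilon)\,\av{(\rho-1)\,G(\rho)}\,,\qquad G(\rho)=(1-\epsilon)\,\rho^{1+\epsilon}+(1+\epsilon)\,\rho^\epsilon\,.
\]
By the arithmetic-geometric mean inequality,
\[
G'(\rho)=(1+\epsilon)\,\big((1-\epsilon)\,\rho^\epsilon+\epsilon\,\rho^{\epsilon-1}\big)\ge1+\epsilon\,.
\]
Thus $\av{(\rho-1)\,G(\rho)}=\av{(\rho-1)\,(G(\rho)-G(1))}\ge(1+\epsilon)\av{(\rho-1)^2}$. Since $r+2=r\,(1+\epsilon)$, we obtain $r^2\,T\ge\av{\rho^2}-1$.\finprf

The function $\Gamma(\ell)=\big(N+\ell H+m\,(2n-\ell)\,T\big)^{1/m}\,(N+\ell H)^{n/m}$ is concave on $[0,2n]$, and we need to bound $\Gamma(n^2/m)$ from below by $\|u\|_p^2$. We know that $\Gamma(2n)\ge\|u\|_p^2$, strictly if $u$ is not constant. Since $(n-1)_+<n^2/m<2n$, it suffices to show that $\Gamma\big((n-1)_+\big)\ge\|u\|_p^2$.

If $n\ge1$, this follows from Lemma~\ref{lem:GN} and~\eqref{Beckner}, both with $r=m$.

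If $0<n<1$, let $N=1$ and $\rho=u^2$. Integrating the inequality $x^{n-1}\le(1-n)/x+n$ twice from $x=1$ gives
\[
\frac{x^m-1-m\,(x-1)}{nm}\le(1-n)\,(x\log x-x+1)+\frac n2\,(x-1)^2\qquad\forall\,x\ge0\,.
\]
We have $\av{\rho\log\rho}\le2\,T$, and $\av{(\rho-1)^2}\le4\,T$ by Lemma~\ref{lem:GN} with $r=2$. Hence $\av{u^p}\le1+2nm\,T=\Gamma(0)^m$. This completes the proof of Lemma~\ref{lem:circle}.\finprf

\section{Monotonicity properties of the zero mode}\label{app:mode}

Here we prove Lemma~\ref{lem:mode}. Recall that $f,g,f',g'$ tend to $0$ at infinity. On $[0,\infty)$ we have $z'>0$ and $z''=-2n\,z\,z'\le0$. The following elementary fact will be applied five times.

\begin{lem}\label{lem:sign}
Let $F\in C^1([0,\infty))$ tend to $0$ at infinity, and suppose that $F'=\omega\,G$ with $\omega>0$ and $G$ continuous. Assume that $F(0)=0$ or $G(0)=0$, and that $G$ is non-increasing on every interval where $F<0$. Then $F\ge0$.
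\end{lem}
Otherwise, let $(s_1,s_2)$ be a maximal open interval on which $F<0$. Either $F(s_1)=0$, or $s_1=0$ and $G(0)=0$. In both cases $G(s_1)\le0$. So $F$ is non-increasing on $(s_1,s_2)$ and cannot tend to $0$ at $s_2\le\infty$.\finprf

\noindent1) \emph{Signs.} Let $S=2z+\alpha+\beta=-(fg)'/(fg)$. From~\eqref{Ric} we get
\begin{equation}\label{deltaxi}
\delta'=S\,\delta+2m\,z'-2a\Big(\frac1h-h\Big)\,,\qquad\xi'=1-n(n+2)\,\kappa^2-2ah+2m\,z\,\xi-\xi^2\,.
\end{equation}
Therefore
\begin{gather*}
(fg\,\delta)'=fg\,\Big(2m\,z'-2a\Big(\frac1h-h\Big)\Big)\,,\\
(w^mf\,\xi)'=w^mf\,\big(1-n(n+2)\,\kappa^2-2ah\big)\,,\qquad(wg\,\beta)'=wg\,\Big(\frac{2a}h-1\Big)\,.
\end{gather*}
The three differentiated functions are Wronskians, and they vanish at $0$ and at infinity.

Where $\delta<0$, the function $h$ decreases. Lemma~\ref{lem:sign} thus applies to the first identity and gives $\delta\ge0$, so $h$ is non-decreasing. If $h(s_1)\ge1$ for some $s_1$, then $fg\,\delta$ would be non-negative and strictly increasing on $(s_1,\infty)$, which is impossible. So $h<1$.

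Since $h$ is non-decreasing, Lemma~\ref{lem:sign} applies to the other two identities and gives $\xi\ge0$ and $\beta\ge0$. Thus $0\le\beta\le\alpha\le nz$. As $h\ge h(0)>0$, the derivatives $\xi'$ and $\beta'$ are bounded.
\\[4pt]
2) \emph{An identity.} Differentiating the equations for $\xi$ and $\beta$, we find
\begin{equation}\label{second}
\xi''=(S+\delta)\,\xi'+2m\,z'\,\xi-2a\,h\,\delta\,,\qquad\beta''=(S-\delta)\,\beta'+2z'\beta-\frac{2a\,\delta}h\,.
\end{equation}
Let $\Omega=\beta'-\xi'-\delta^2$. Then
\[
\Omega'-S\,\Omega=-\delta\,(\xi'+\beta')+2z'\,(\beta-m\,\xi)-2a\,\delta\Big(\frac1h-h\Big)-2\delta\delta'+S\,\delta^2\,.
\]
We insert $\xi'+\beta'=nz'-\delta'$ and eliminate $2a\,(1/h-h)$ by means of~\eqref{deltaxi}. The terms $\delta\delta'$ and $S\delta^2$ cancel, and we are left with
\[
(fg\,\Omega)'=-fg\,z'\,\big((n+2m)\,\delta+2m\,\xi-2\beta\big)\,.
\]
On the other hand, since $nz=\xi+\beta+\delta$,
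\[
(fg\,nz')'=-fg\,z'\,n\,(2nz+S)=-fg\,z'\,\big((n+2m)\,\delta+2m\,\xi+2\,(m+n)\,\beta\big)\,.
\]
The two functions $fg\,(nz'\pm\Omega)$ are therefore non-increasing. They tend to $0$ at infinity, so that
\[
|\Omega|\le n\,z'\,.
\]
This contains~\eqref{m1}. Since $nz'=\delta'+\xi'+\beta'$, it can also be written as
\begin{equation}\label{two}
\delta'+\delta^2\ge-2\,\xi'\,,\qquad\delta'-\delta^2\ge-2\,\beta'\,.
\end{equation}
3) \emph{Monotonicity.} Equations~\eqref{second} are equivalent to
\[
(f^2\xi')'=2f^2z'\,\Big(m\,\xi-a\,\frac{h\,\delta}{z'}\Big)\,,\qquad(g^2\beta')'=2g^2z'\,\Big(\beta-a\,\frac{\delta}{h\,z'}\Big)\,.
\]
Both brackets vanish at $0$. On an interval where $\xi'<0$, we have $(h\delta)'=h\,(\delta'+\delta^2)>0$ by~\eqref{two}, so the first bracket is non-increasing there. On an interval where $\beta'<0$, we have $(\delta/h)'=(\delta'-\delta^2)/h>0$, so the second bracket is non-increasing there. Lemma~\ref{lem:sign} gives $\xi'\ge0$ and $\beta'\ge0$.
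\\[4pt]
4) \emph{Conclusion.} The bounded monotone functions $\xi$, $\beta$ and $h$ have limits at infinity, and hence so does $\delta=nz-\xi-\beta$. Since $\delta=(\log h)'$ is integrable, its limit is $0$. By~\eqref{Ric}, $\beta'$ also has a limit, which has to be $0$. Hence
\[
\beta(\infty)^2+2\kappa\,\beta(\infty)=1-\frac{2a}{h(\infty)}\le1-2a\,,
\]
and~\eqref{m2} follows from the monotonicity of $\beta$. Finally, the first equation in~\eqref{deltaxi} can be rewritten as
\[
(1+h)\Big(\frac{2a}h-2a\Big)=\xi'+\beta'+S\,\delta+(n+2)\,z'\ge2\,\beta\,\delta+n(n+2)\,(\kappa^2-z^2)\,.
\]
Since $1+h\le2$, this proves~\eqref{m3} and completes the proof of Lemma~\ref{lem:mode}.\finprf

\end{document}
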